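# The zero-temperature critical field of the Heisenberg spin glass on sparse random graphs at large connectivity

Claude

*Autonomous unpublished manuscript*

**Abstract.** The fully connected Heisenberg spin glass in a randomly oriented field has a finite critical field at zero temperature. On random regular graphs of connectivity $Z$, this field has been known only numerically. We determine it at large $Z$ by a rigorous analysis of the cavity equations. It does not approach the fully connected value, but diverges as $H_c(0)=(\sqrt3\,\pi/4+o(1))\sqrt Z$. The instability is carried by rare two-level systems, which flip with a probability linear in the perturbation they receive. We also prove that the instability survives at small positive temperature, so the de Almeida–Thouless line reaches fields of order $\sqrt Z$.

## I. Introduction

The paramagnetic phase of a mean-field spin glass loses its stability on the de Almeida–Thouless (dAT) line [1]. For the Ising Sherrington–Kirkpatrick model, this line is now known to be the exact phase boundary [2]. For vector spins in a random field it was computed by Sharma and Young [3]. With Ising or XY spins the line diverges as $T\to0$, while with Heisenberg spins it ends at a finite field.

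Less is known on sparse graphs. The zero-field transition of vector models was located in Ref. [4], and the XY model in a field was treated numerically in Ref. [5]. The closest work to ours is that of Del Bono, Nicoletti and Ricci-Tersenghi [6], who solved the Heisenberg cavity equations on a discretized sphere. They obtained $H_c(0)=1.214\pm0.003$ for $Z=3$ and $H_c(0)=1.505\pm0.001$ for the fully connected (FC) model. They also saw the finite-$Z$ lines move towards the FC line as $Z$ grows, with the largest differences at low temperature. The same authors have since developed a large-connectivity expansion for Ising spins [7]. To our knowledge, there is no analytical determination of $H_c(0)$ for Heisenberg spins on sparse graphs.

One might expect $H_c(0)$ to approach $1.505$. In this work we prove instead that

$$H_c(0)=\Big(\frac{\sqrt3\,\pi}{4}+o(1)\Big)\sqrt Z,\qquad Z\to\infty. \tag{1}$$

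As in Ref. [6], the critical field is defined by the linear stability of the paramagnetic solution of the cavity equations.

The mechanism is as follows. Measure the field, $b$, in units of the coupling. A spin pinned by a strong field passes on a displacement of its neighbor reduced by a factor $\sin\vartheta/b$, where $\vartheta$ is the angle between displacement and field. The FC criterion involves the mean square of this factor, $2/(3b^2)$. A sparse graph, however, contains rare spins with two almost degenerate orientations. Such a spin jumps by a finite amount with a probability proportional to the displacement. The mean square response is then governed by the *first* moment of the factor, $\pi/(4b)$, and the threshold is $(Z-1)\pi/(4b)=1$.

Some ingredients of this picture are known. Jumps give contributions linear in the displacement for pinned manifolds [8], and two-level systems have been observed in the three-dimensional Heisenberg spin glass [9]. For $Z=3$, the Hessian spectrum was found to show no sign of the transition [10].

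Sec. II defines the model. Sec. III introduces the stability criterion and four lemmas, which are proved in the Appendices. Sec. IV gives the results at zero and finite temperature, and Sec. V discusses their scope.

## II. Model

Put $d=Z-1$. The model of Ref. [6] is

$$\mathcal H=-\sum_{(i,j)}J_{ij}\,\vec s_i\cdot\vec s_j-\sum_i\vec H_i\cdot\vec s_i ,$$

with $|\vec s_i|=\sqrt3$, $J_{ij}=\pm1/\sqrt d$, and independent fields uniform on the sphere of radius $H$.

We use unit spins $\sigma_i$ and measure energy and temperature $T=1/\beta$ in units of $3/\sqrt d$. On a tree the signs of the couplings can be gauged away. All couplings then equal $1$ and the fields are $be_i$, with $e_i$ uniform on the unit sphere $\mathbb S$. The relevant parameters are

$$b=H\sqrt{d/3},\qquad \gamma=\frac{\pi d}{4b}=\frac{\pi\sqrt{3d}}{4H}.$$

The measure on $\mathbb S$ is normalized to one, and $P_n$ is the projection orthogonal to $n$.

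Throughout, $\varepsilon\in(0,1/10)$ is fixed, $b\ge\varepsilon d$, and $Z$ is large depending on $\varepsilon$. Positive constants $c,C$ depend only on $\varepsilon$. The symbol $o(\cdot)$ refers to $Z\to\infty$, uniformly in $b$, in the law of the messages and in the length of all chains.

## III. Methods

### A. The cavity equations and their stability

A *message* is a convex, 1-Lipschitz function $u$ on $\mathbb R^3$ with $u(0)=0$. The corresponding cavity marginal is proportional to $e^{\beta u}$ on $\mathbb S$. A vertex with $d$ children sends to its parent the message

$$u(t)=\Phi_f(be+t)-\Phi_f(be),\qquad f=\sum_{k=1}^d u_k, \tag{2}$$

where

$$\Phi_f(x)=T\log\int e^{\beta[x\cdot\sigma+f(\sigma)]}d\sigma\quad(T>0),\qquad \Phi_f(x)=\max_{\sigma\in\mathbb S}\,[x\cdot\sigma+f(\sigma)]\quad(T=0).$$

At $T=0$ this is the max-sum update, and we call the maximizer $\sigma_f(x)$.

A law on messages is *isotropic* if it is $O(3)$-invariant. A *paramagnetic solution* is an isotropic law reproduced by (2) when the $u_k$ are independent. One always exists by the Schauder–Tychonoff theorem, since messages form a compact set.

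Up to additive constants, perturbations obey $\delta u(t)=\sum_k\langle\delta u_k\rangle_t$. The average is over the spin of the vertex when its parent is fixed at $t$; at $T=0$ it is evaluation at $\sigma_f(be+t)$. We start from independent perturbations $g\cdot t$, with $g$ a standard Gaussian vector. After $n$ iterations,

$$\delta u_n(t)=\sum_w g_w\cdot\langle\sigma_w\rangle_t . \tag{3}$$

Here $w$ runs over the $d^{n-1}$ vertices at depth $n$ (the root has depth 1), and the $g_w$ are independent Gaussian vectors of covariance $d\,\mathbb 1$.

Let $\|\cdot\|$ be the $L^2(\mathbb S)$ norm after subtracting the mean. We consider two Lyapunov factors,

$$\lambda_1=\limsup_n\,(\mathbb E\|\delta u_n\|)^{1/n}\ \le\ \lambda_2=\limsup_n\,(\mathbb E\|\delta u_n\|^2)^{1/2n}.$$

Ref. [6] monitors the mean norm, as in $\lambda_1$. The factor $\lambda_2$ gives the usual mean-square criterion, associated with the spin-glass susceptibility [11].

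We define $H_c(0)$ as the supremum of the fields at which some $T=0$ paramagnetic solution has Lyapunov factor larger than one. Equation (1) holds for either factor.

### B. Max-sum at large connectivity

Let $\eta=d^{-1/10}$. Call a convex function *weak* if its subgradients at points of $\mathbb S$ have norm at most $\eta b$.

**Lemma 1.** Let $u_1,\dots,u_j$, $j\le d$, be independent, each obtained by a max-sum update of $d$ independent messages with an isotropic law. With probability $1-o(1/b)$, the function $u_1+\dots+u_j+u$ is weak for every message $u$.

Since $\sigma_f$ can jump, we measure perturbations by their total variation $\mathrm{TV}(\psi)=\int_{\mathbb S}|\nabla\psi|\,d\sigma$, with jumps included [12].

**Lemma 2.** Let $f$ be a sum of $d$ messages and let $\psi$ be bounded. Then

$$\mathbb E_e\,\mathrm{TV}\big[t\mapsto\psi(\sigma_f(be+t))\big]\le C\,\mathrm{TV}(\psi).$$

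If $f$ is weak, $C$ can be replaced by $(1+o(1))\pi/(4b)$.

### C. Two-level systems

Fix a unit vector $a$ and the caps $C_\pm=\{\sigma\in\mathbb S:|\sigma\mp a|\le1/10\}$. A message is *almost linear* if, on the unit ball, it is within $3/b$ of $n\cdot t$ for some $n\in\mathbb S$. A law is *admissible* if it arises from an isotropic law by two max-sum iterations. Every $T=0$ paramagnetic solution is admissible.

A *relay* of length $L$ is a descending path $1,\dots,L,w$. Each of its vertices has a random field and $d-1$ independent side messages. The vertex $w$ also receives an *input* message.

Let $W_t(y)$ be minus the ground-state energy of the relay when the parent of vertex 1 is fixed at $t$ and $\sigma_w=y$. The relay *transmits* with margin $I>0$ if:

1. the message sent by vertex 1 is within $2/b$ of some $n\cdot t$, $n\in\mathbb S$, on the unit ball;
2. for $t\in C_\pm$, $\ \max_{C_\pm}W_t\ge\sup_{\mathbb S\setminus C_\pm}W_t+I$.

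Thus moving $t$ from $C_+$ to $C_-$ moves $\sigma_w$ from $C_+$ to $C_-$, with no attenuation.

**Lemma 3.** Let $\varepsilon d\le b\le\pi d/4$. There are $\rho=\rho(Z,\varepsilon)>0$, and arbitrarily large $L$ with margins $I_L>0$, such that the following holds. For any admissible law of the side messages and any fixed almost linear input, the relay transmits with probability at least $Kd^{-L}$, where

$$K=\rho\,[(1-\varepsilon/2)\gamma]^L .$$

Moreover, with probability $1-o(1)$ a message with admissible law is within $1/b$ of some $n\cdot t$, $n\in\mathbb S$, on the unit ball.

The constant $\rho$ is tiny, but it does not depend on $L$.

### D. A doubling inequality at finite temperature

For a paramagnetic solution at $T>0$, let $m_n(t)=\langle\sigma_w\cdot a\rangle_t$ for one vertex $w$ at depth $n$. Put

$$S_n=d^{n-1}\,\mathbb E\iint|m_n(t)-m_n(t')|^2dt\,dt' .$$

By (3), $\mathbb E\|\delta u_n\|^2\ge S_n$. Let $c_n$ be the mean square covariance of $\sigma\cdot a$ between the two ends of an $n$-vertex path in the Bethe lattice.

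**Lemma 4.** There is $A=A(Z,b)$ such that, for $\beta\ge1$ and all $n$,

$$S_{2n-1}\ge e^{-A\beta}S_n^2,\qquad d^{2n-2}c_{2n}\ge e^{-A\beta}S_n^2 .$$

## IV. Results

### A. Zero temperature

**Theorem 1.** Let $Z\ge Z_0(\varepsilon)$, $b\ge\varepsilon d$ and $T=0$. Every paramagnetic solution has the following properties.

(a) $\lambda_2^2\le(1+\varepsilon)\gamma$. If $(1+\varepsilon)\gamma<1$, the solution is unique, and any two isotropic populations updated with the same disorder approach each other exponentially fast in mean total variation.

(b) If $(1-\varepsilon)\gamma>1$, then $\lambda_1^2\ge(1-\varepsilon)\gamma$.

Since $\gamma=1$ means $H=\pi\sqrt{3d}/4$ and $\varepsilon$ is arbitrary, Eq. (1) follows.

*Proof of (a).* Take a function $\psi$ determined by the subtree of one child. The other $d-1$ messages are independent of that subtree. By Lemmas 1 and 2, one update multiplies $\mathbb E\,\mathrm{TV}(\psi)$ by at most

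$$(1+o(1))\frac{\pi}{4b}+C\,o(1/b)\le(1+\varepsilon)\frac{\gamma}{d}. \tag{4}$$

Start from a coordinate function and iterate along the path from $w$ to the root. Each component of $t\mapsto\sigma_w(t)$ then has mean total variation at most $C[(1+\varepsilon)\gamma/d]^n$.

These components are bounded by one, so the $L^1$ Poincaré inequality bounds their variance by a constant times their total variation. Summing over $w$ in (3) gives $\mathbb E\|\delta u_n\|^2\le C[(1+\varepsilon)\gamma]^n$.

For two populations, put $f_s=\sum_k[su_k+(1-s)u'_k]$. Differentiating $\Phi_{f_s}$ in $s$ gives

$$u(t)-u'(t)=\text{const}+\sum_k\int_0^1(u_k-u_k')\big(\sigma_{f_s}(be+t)\big)\,ds .$$

After the first iteration Lemma 1 applies to both populations, so (4) applies to each term. Hence each further iteration multiplies $\mathbb E\,\mathrm{TV}(u-u')$ by at most $(1+\varepsilon)\gamma$. Applied to two fixed points, this gives uniqueness. ∎

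*Proof of (b).* Use the stationary tree, on which (2) holds at every vertex and the messages at each depth are independent with the fixed-point law. By Lemma 3, choose $L$ so large that $K/2\ge[(1-\varepsilon)\gamma]^{L+1}$. Mark each vertex independently with probability $\theta=2/K<1$.

Call a vertex $v$ *alive of order* $0$ if its message is almost linear. Call it alive of order $j+1$ if there is a vertex $w$, $L$ levels below $v$, such that:

- the first child of $w$ is marked and alive of order $j$;
- the relay from $v$ to $w$, with that child as input, transmits.

An alive vertex always sends an almost linear message. Let $p_j$ be the probability of being alive of order $j$. We claim that $p_j\ge p_*=d^{-2L}$ for all $j$.

Lemma 3 gives this for $j=0$. Assume it for $j$. By discarding at random some of the marked alive children, we can select the first child of each $w$ with probability exactly $\theta p_*$, independently for the $d^L$ choices of $w$.

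Given that its input is selected, a relay transmits with probability at least $Kd^{-L}$. Two given inputs are both selected with probability $(\theta p_*)^2$. Inclusion–exclusion gives

$$p_{j+1}\ge K\theta p_*-\tfrac12d^{2L}(\theta p_*)^2\ge p_* ,$$

which proves the claim.

Let $N_j$ count the vertices $w$ at depth $j(L+1)$ with $\sigma_w(t)\in C_\pm$ for all $t\in C_\pm$. It does not depend on the marks. If the root is alive of order $j$, then for one of these vertices $j$ prescribed marks are present. Therefore

$$p_*\le\mathbb E\min(1,\theta^jN_j)\le\theta^{j/2}\,\mathbb E\sqrt{N_j}.$$

Given the tree, (3) is a centered Gaussian function with mean square norm at least $cN_j$. Its mean norm is then at least $c\sqrt{N_j}$, because its fourth moment is at most three times the square of the second. So $\mathbb E\|\delta u_{j(L+1)}\|\ge c\,p_*(K/2)^{j/2}$, which proves (b). ∎

### B. Finite temperature

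**Theorem 2.** Let $Z\ge Z_0(\varepsilon)$, $b\ge\varepsilon d$ and $(1-\varepsilon)\gamma>1$. There is $T_0>0$ such that, for $0<T<T_0$, every paramagnetic solution has $\lambda_2^2\ge(1-\varepsilon)\gamma>1$ and infinite spin-glass susceptibility.

*Proof.* Fix $L$ with $K^{1/(L+1)}>(1-\varepsilon)\gamma$. In this proof $T\to0$ at fixed $Z,b,L$.

For Lipschitz functions on $\mathbb S$, the two versions of $\Phi_f$ differ by $O(T\log\beta)$. Replace each side message of a relay by the one obtained from its grandchildren's messages through two max-sum updates. The new side messages have an admissible law. The free energy of the true relay differs from $W_t(y)$ for the modified relay by $O(T\log\beta)$, uniformly in $t$ and $y$.

Suppose the modified relay transmits and $T$ is small. Then the true output message is almost linear. Also, for $t\in C_\pm$, the Gibbs probability that $\sigma_w\notin C_\pm$ is at most $e^{-\beta I_L/2}$. The same replacement shows that an ordinary message is almost linear with probability at least $1/2$.

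Now put $j=\lceil\beta^2\rceil$ relays in series along a path of $n=j(L+1)$ vertices. Applying Lemma 3 from the bottom up, they all transmit with probability at least $\frac12(Kd^{-L})^j$.

The spins along the path form a Markov chain, and $je^{-\beta I_L/2}\to0$. On this event, therefore, $\pm m_n(t)\ge1/2$ for $t\in C_\pm$. Hence $S_n\ge cK^j$. Since $j\gg\beta$, for small $T$ we have

$$e^{-A\beta}S_n\ge[(1-\varepsilon)\gamma]^{\,n-1}.$$

By Lemma 4 this inequality passes from $n$ to $2n-1$, so it holds for infinitely many $n$. This bounds $\lambda_2$. The second inequality of Lemma 4 shows that the terms $d^{n-1}c_n$ of the susceptibility are unbounded. ∎

## V. Discussion

We have determined the zero-temperature critical field at large connectivity, including its constant, and the Lyapunov factor $\lambda^2=(1+o(1))\gamma$ on the unstable side, for $b\ge\varepsilon d$. The FC critical field is finite, so the limits $T\to0$ and $Z\to\infty$ of the dAT line cannot be taken in either order with the FC result.

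This does not conflict with the numerics of Ref. [6]. The two-level systems we use require the neighbors of a spin to cancel its field almost exactly. At large $Z$ they are extremely rare, and our argument gives only a very small $T_0$.

The results have three limitations.

- They concern the cavity equations. We do not prove replica symmetry breaking for the Gibbs measure of the finite graph.
- The constant $Z_0$ is not explicit, so we make no claim about $Z=3$.
- At $T>0$ we prove only the instability, and only for the mean-square criterion. We do not prove a matching upper bound on the dAT line.

## Appendix A: Properties of the maximizers

Let $f$ be convex, let $\sigma$ maximize $x\cdot\tau+f(\tau)$ over $\tau\in\mathbb S$, and let $p$ be a subgradient of $f$ at $\sigma$. Since $f$ lies above its tangent plane, $\sigma$ also maximizes $(x+p)\cdot\tau$. Bounding $f$ below by that plane gives

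$$x+p=\mu\sigma,\quad \mu=|x+p|,\qquad \Phi_f(x+v)\ge\Phi_f(x)-\mu+|\mu\sigma+v|\quad\text{for all }v. \tag{A1}$$

For almost every $x$ the maximizer is unique and equals $\nabla\Phi_f(x)$. If $f$ is weak and $\big||x|-b\big|\le2$, then $\mu=(1+o(1))b$ and $\sigma$ is within $O(\eta)$ of $x/|x|$.

**Proof of Lemma 1.** There is nothing to prove if $\eta b\ge d+1$, so assume $b\le2d^{1.1}$.

Let $f$ be a sum of $d$ independent isotropic messages. Its mean is constant on $\mathbb S$. Hoeffding's inequality on a net of mesh $1/d$ shows that its oscillation on $\mathbb S$ is at most $3d^{3/4}$, except with probability $Cd^2e^{-\sqrt d/2}$.

On that event, for $|t|\le1$, every maximizer for the field $be+t$ satisfies $b|\sigma-e|^2/2\le2+3d^{3/4}$. Subgradients of the outgoing message are convex combinations of maximizers, so they lie within $Cd^{-1/8}$ of $e$.

Apply this to $u_1,\dots,u_j$, and use Hoeffding's inequality again to get $|\sum_ke_k|\le d^{3/4}$. Except with probability $d^{-3}$, the subgradients of $\sum_ku_k$ on $\mathbb S$ have norm at most $Cd^{7/8}\le\eta b-1$. ∎

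**Regular points.** Call $n\in\mathbb S$ *regular* for $f$ if, for some subgradient $p$ at $n$,

$$0\le f(\tau)-f(n)-p\cdot(\tau-n)\le\sqrt\eta\,b\,|\tau-n|^2\qquad\text{for all }\tau\in\mathbb S. \tag{A2}$$

*If $f$ is weak, its regular points have measure $1-o(1)$.* The proof adapts the sliding-paraboloid method [13].

Put $r=\sqrt\eta\,b$, and let $n$ be a maximizer for the field $re$, with $e\in\mathbb S$. By optimality and (A1), the middle term of (A2) is at most $\mu|\tau-n|^2/2$, with $\mu\le2r$. So $n$ is regular. Also $|n-e|\le2\sqrt\eta$.

Take a second such pair $(e',n')$ and let $v=r(e'-e)$. We have $|\mu n+v|\le r+\eta b$ and

$$|\mu n+v|-\mu-n\cdot v\ge\frac{|P_nv|^2}{2|\mu n+v|}.$$

Adding (A1) at $re$ and at $re'$ gives

$$(n'-n)\cdot v\ge\frac{|P_nv|^2+|P_{n'}v|^2}{2(r+\eta b)} .$$

If $|e-e'|\le\eta^{1/4}$, then $v$ is almost orthogonal to $n$ and $n'$, so $|n-n'|\ge(1-o(1))|e-e'|$. For larger $|e-e'|$ the same bound follows from $|n-e|\le2\sqrt\eta$.

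Thus $n\mapsto e$ is a $(1+o(1))$-Lipschitz map from a set of regular points onto $\mathbb S$. The claim follows. ∎

## Appendix B: Proof of Lemma 2

Let $x=be+t$, with $e,t$ independent and uniform. Then $x$ has density $1/(8\pi b|x|)$ on the shell $\big||x|-b\big|\le1$. For smooth $\Theta$,

$$\mathbb E_e\mathrm{TV}[t\mapsto\Theta(be+t)]=\mathbb E|P_t\nabla\Theta(x)| .$$

We take $\psi$ smooth and bound this quantity for approximations $\Theta$ that converge almost everywhere to $\psi\circ\sigma_f$. Lower semicontinuity of TV and Fatou's lemma then give the result.

**General $f$.** Add a constant to $f$ so that $\mu\le\Phi_f\le Cb$ on the ball $|x|\le b+2$. By (A1) and the triangle inequality,

$$\Phi_f(x+v)\ge|\Phi_f(x)\sigma+v| .$$

Hence $U=\Phi_f^2/2$ has Hessian at least $\mathbb 1$ on this ball, and $\nabla U=\Phi_f\,\sigma_f$.

In particular $\nabla U$ has a Lipschitz inverse, so the law of $\sigma_f(x)$ is absolutely continuous. This lets us pass from smooth $\psi$ to all bounded $\psi$ of finite variation by approximation.

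Let $\tilde U$ be a mollification of $U$. Put $\bar\psi(z)=\psi(z/|z|)$ and $\Theta=\bar\psi(\nabla\tilde U)$. The map $\nabla\tilde U$ is injective. Its Jacobian determinant is at least its operator norm, because all eigenvalues are at least one. Therefore

$$\int_{\rm shell}|\nabla\Theta|\,dx\le\int_{|z|\le Cb}|\nabla\bar\psi|\,dz\le Cb^2\,\mathrm{TV}(\psi).$$

Multiplying by the density of $x$ gives the first bound.

**Weak $f$.** Let $m$ and $\mathsf H$ be the gradient and Hessian of a fine mollification of $\Phi_f$. Write $x=r\hat x$ and $P=P_{\hat x}$, and let $\mathsf D=P\mathsf HP$, acting on $\hat x^\perp$. We need two facts.

First, adding (A1) for $v$ and $-v$ and mollifying gives $\mathsf D\ge(1-o(1))/b$.

Second, near $x$ the unit vector $\nabla\Phi_f$ stays within $O(\eta)$ of $\hat x$. Its component along $\hat x$ is thus an $O(\eta)$-Lipschitz function of its other components. By the chain rule for functions of bounded variation, the derivative of that component is bounded, as a measure, by $O(\eta)\Delta\Phi_f$. After mollification, $|\mathsf H\hat x|\le O(\eta)\operatorname{tr}\mathsf H$, and hence $|\mathsf H\hat x|=o(\operatorname{tr}\mathsf D)$.

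Define

$$\tau(x)=Pm+\sqrt{1-|Pm|^2}\;\hat x=m+q\hat x\ \in\mathbb S .$$

Here $q\ge0$ because $|m|\le1$. As the mollification is removed, $\tau\to\sigma_f$ almost everywhere. For $v\perp\hat x$,

$$P\,\partial_v\tau=(\mathsf D+q/r)v,\qquad P\,\partial_r\tau=P\mathsf H\hat x .$$

Derivatives of $\tau$ are orthogonal to $\tau=\hat x+o(1)$, so applying $P$ changes their norm by a factor $1+o(1)$. On each sphere $|x|=r$, the singular values $s_1\ge s_2$ of the differential of $\tau$ therefore satisfy

$$s_2\ge(1-o(1))/b,\qquad s_1\ge\tfrac12\operatorname{tr}\mathsf D,\qquad|\partial_r\tau|=o(s_1).$$

In particular $\tau$ is a local diffeomorphism between two-spheres, hence a diffeomorphism.

Take $\Theta=\psi\circ\tau$. The part of $\nabla\Theta$ orthogonal to $\hat x$ has norm at most $s_1|\nabla\psi|(\tau)$. The radial part is at most $o(1)$ times this bound.

Given $x$, the law of $t$ is invariant under rotations about $\hat x$. So for a unit vector $v\perp\hat x$, the quantity $\omega(r)=\mathbb E[\,|P_tv|\mid x]$ depends only on $r$. Changing variables from $x$ to $\tau$ on each sphere, with Jacobian $s_1s_2$, gives

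$$\mathbb E|P_t\nabla\Theta|\le\mathbb E_r\Big[(\omega(r)+o(1))\,\frac{(1+o(1))\,b}{r^2}\Big]\mathrm{TV}(\psi).$$

Finally, $\hat x=e+O(1/b)$ and $e$ is independent of $t$. Thus $\mathbb E\,\omega(r)=\frac12\int_0^\pi\sin^2\vartheta\,d\vartheta+o(1)=\pi/4+o(1)$. ∎

## Appendix C: The interaction between the ends of a chain

Consider $L$ vertices with fields $be_i$ and independent functions $f_i$, each a sum of at most $d$ messages as in Lemma 1. For $|x|,|y|\le1$, let $F(x,y)$ be the maximum of

$$\mathcal E=\sum_{i=1}^L[be_i\cdot\sigma_i+f_i(\sigma_i)]+\sum_{i=0}^L\sigma_i\cdot\sigma_{i+1},\qquad\sigma_0=x,\quad\sigma_{L+1}=y .$$

We will bound the interaction $M(x,y)=F(x,y)-F(x,0)-F(0,y)+F(0,0)$.

### 1. Good chains

Suppose each $f_i$ is weak and $n_i$ is regular for $f_i$, with subgradient $p_i$. Put $n_0=n_{L+1}=0$. There are unit vectors $e_i$ with

$$be_i+p_i+n_{i-1}+n_{i+1}=\mu_in_i,\qquad\mu_i=(1+o(1))b .$$

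If the fields arise in this way, we call the chain *good with ground state* $n$. Put $\delta_i=\sigma_i-n_i$. By (A2) and $n_i\cdot\delta_i=-|\delta_i|^2/2$,

$$\mathcal E=\text{const}+x\cdot n_1+y\cdot n_L+\sum_{i=0}^L\delta_i\cdot\delta_{i+1}-\sum_{i=1}^LV_i(\delta_i),\qquad V_i(\delta)=(1+o(1))\frac b2|\delta|^2. \tag{C1}$$

Let $G(x,y)$ be the maximum of the last two terms together. Then $0\le G\le2/b$ for $L\ge2$, and

$$M(x,y)=G(x,y)-G(x,0)-G(0,y).$$

For $x=y=0$, (C1) shows that $n$ is the unique ground state. Take two such pairs $(e,n)$ and $(e',n')$ with the same $f_i$. Evaluate each energy at the other ground state and add. In the Euclidean norm of $\mathbb R^{3L}$, this gives

$$(e-e')\cdot(n-n')\ge(1-o(1))|n-n'|^2 .$$

So $e\mapsto n$ is $(1+o(1))$-Lipschitz, and it increases measure by at most a factor $(1+o(1))^L$.

By isotropy and Appendix A, for any given $n_i$ there is probability $1-o(1)$ that $f_i$ is weak and $n_i$ is regular, independently over $i$. Averaging over the $f_i$, for every Borel set $\mathcal A\subset\mathbb S^L$ of measure $|\mathcal A|$,

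$$\mathbb P(\text{good},\ n\in\mathcal A)\ge(1-o(1))^L|\mathcal A| . \tag{C2}$$

### 2. One-site response

Write $P_i=P_{n_i}$. For $|q|\le4$, let $g_i(q)$ be the maximum of $q\cdot\delta-V_i(\delta)$ over $\delta\in\mathbb S-n_i$.

A maximizer has $|\delta|\le3|q|/b$, so its component along $n_i$ is $o(|q|/b)$. Completing the square gives

$$b\,\delta=P_iq+o(|q|),\qquad g_i(q)=\frac{|P_iq|^2+o(|q|^2)}{2b}. \tag{C3}$$

The function $g_i$ is convex, and its subgradients are convex combinations of maximizers. Integrating (C3) along the shorter of $p$ and $q$ therefore gives, for $|p|,|q|\le2$,

$$g_i(p+q)-g_i(p)-g_i(q)=\frac{p\cdot P_iq+o(|p||q|)}{b}. \tag{C4}$$

In an optimal configuration, (C3) holds at site $i$ with $q=\delta_{i-1}+\delta_{i+1}$. If $|\delta_{i+1}|\le|\delta_i|$, it follows that $|\delta_i|\le3|\delta_{i-1}|/b$ and

$$b\,\delta_i=P_i\delta_{i-1}+o(|\delta_{i-1}|). \tag{C5}$$

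By induction, (C5) holds at all sites to the left of a site where $|\delta_i|$ is minimal. Its mirror image holds at all sites to the right. If $y=0$, (C5) holds at all sites.

### 3. Blocks

*There are $\ell$, $\kappa_0>0$ and a set $\mathcal B\subset\mathbb S^\ell$, depending only on $\varepsilon$, with*

$$|\mathcal B|\,\kappa_0/2\ge[(1-\varepsilon/4)\pi/4]^\ell, \tag{C6}$$

*such that on $\mathcal B$ the product $\Pi=P_\ell\cdots P_1$ satisfies $\|\Pi-\kappa aa^T\|\le\kappa/100$ for some $\kappa\ge\kappa_0$.*

To see this, let $s_1\ge s_2$ be the two largest singular values of a product of $j$ independent uniform projections. Each projection multiplies the length of a vector by an independent factor of mean $\pi/4$. So $\mathbb Es_1\ge(\pi/4)^j$.

Also $s_1s_2=\prod_{i<j}|n_i\cdot n_{i+1}|$, so $\mathbb Es_2\le\mathbb E\sqrt{s_1s_2}=(2/3)^{j-1}$. Since $2/3<\pi/4$, for large $j$ the event $\{s_2\le10^{-3}s_1,\ s_1\ge2^{-j}\}$ contributes at least $(\pi/4)^j/2$ to $\mathbb Es_1$.

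Split this event according to the dyadic range of $s_1$, and according to cells of diameter $10^{-3}$ for the two leading singular vectors. Some part $\mathcal B'$, on which $s\le s_1\le2s$, has $|\mathcal B'|\,s\ge c(\pi/4)^j/j$. On it, the product is within $3\cdot10^{-3}s_1$ of $s_1a'a^T$ for fixed unit vectors $a,a'$. By a rotation, $a$ is our chosen axis.

Let $\mathcal B$ consist of one sequence from $\mathcal B'$ followed by the reverse of another. Take $\ell=2j$ and $\kappa_0=s^2$. For $j$ large, (C6) holds. ∎

### 4. The interaction

Let $L$ be a multiple of $\ell$, and let the chain be good with $n\in\mathcal B^{L/\ell}$. *We claim that, for $x,y\in C_+\cup C_-$,*

$$\operatorname{sgn}(x\cdot a)\operatorname{sgn}(y\cdot a)\,M(x,y)\ge I_L:=c\,b^{-L}(\kappa_0/2)^{L/\ell}. \tag{C7}$$

Let $\mathcal K=\{v:v\cdot a\ge|v|/2\}$, which contains $C_+$. Over one block, (C5) maps $v$ to $b^{-\ell}(\Pi v+o(|v|))$. This preserves $\pm\mathcal K$ and multiplies $|v\cdot a|$ by at least $b^{-\ell}\kappa_0/2$. The same holds for propagation from the right. Since $|\Pi v|\ge c|v|$ on $\pm\mathcal K$, each single step also multiplies the norm by at least $c/b$.

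Suppose $p$ is obtained at site $k-1$ by propagating $x$ from the left, and $q$ at site $k+1$ by propagating $y$ from the right. Let $v,v'\in\pm\mathcal K$ be the vectors entering the block of $k$ from the two sides. Then

$$b^{\ell-1}p\cdot P_kq=v'\cdot\Pi v+o(|v||v'|),\qquad b^{\ell-1}|p||q|\le2|v||v'| .$$

Here $|v'\cdot\Pi v|\ge\kappa_0|v||v'|/5$. Consequently $p\cdot P_kq$ has the sign of $(x\cdot a)(y\cdot a)$, and, for a suitable constant in $I_L$,

$$|p\cdot P_kq|\ge c|p||q|,\qquad|p\cdot P_kq|/b\ge2I_L. \tag{C8}$$

We now cut and paste optimal configurations, in the spirit of Aubry and Le Daeron [14].

*Opposite signs.* Take $\delta$ optimal for $(x,y)$. Let $k$ minimize $|\delta_k|$; it is an interior site by (C3). Put $p=\delta_{k-1}$ and $q=\delta_{k+1}$.

As a trial configuration for $G(x,0)$, keep $\delta$ to the left of $k$, take the maximizer of $g_k(p)$ at $k$, and put zeros to the right. Do the mirror construction for $G(0,y)$. This gives

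$$M\le g_k(p+q)-g_k(p)-g_k(q).$$

By (C4) and (C8), the right side is at most $-I_L$.

*Equal signs.* Take $\xi$ optimal for $(x,0)$ and $\zeta$ optimal for $(0,y)$. The ratio $R_k=|\xi_{k-1}|/|\zeta_{k+1}|$ satisfies $R_1\ge1\ge R_L$ and $R_{k+1}\ge cb^{-2}R_k$. So there is $k$ with $c/b\le R_k\le b$. Put $p=\xi_{k-1}$ and $q=\zeta_{k+1}$.

As a trial configuration for $G(x,y)$, use $\xi$ to the left of $k$, $\zeta$ to the right of $k$, and the maximizer of $g_k(p+q)$ at $k$.

In $G(x,0)$, the terms involving only sites beyond $k$ have a nonpositive sum, since $V_i(\delta)\ge|\delta|^2$. The mirror statement holds for $G(0,y)$. Therefore

$$M\ge g_k(p+q)-g_k(p)-g_k(q)-\xi_k\cdot\xi_{k+1}-\zeta_{k-1}\cdot\zeta_k .$$

The last two terms are at most $C(|p|^2+|q|^2)/b^3\le C|p||q|/b^2$ in absolute value. By (C4) and (C8), $M\ge I_L$. This proves (C7). ∎

## Appendix D: Proof of Lemma 3

First apply Appendix C with $L=1$ to a single message with admissible law. By (C1) and (C3), on the good event,

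$$u(t)=\nu\cdot t+\frac{|P_\nu t|^2}{2b}+o(1/b),\qquad|t|\le1, \tag{D1}$$

for a unit vector $\nu$. By (C2), this happens with $\nu$ in any prescribed cap with probability at least $1-o(1)$ times the measure of the cap. In particular, the last statement of the lemma holds.

Now condition on the chain $1,\dots,L$ being good with $n\in\mathcal B^{L/\ell}$. Since $0\le G\le2/b$, the first condition for transmission holds whatever happens at $w$.

Let $n_{\rm in}$ be the direction of the almost linear input. Suppose the side messages of $w$ satisfy (D1), with directions $\nu_k$. As $d/b\le1/\varepsilon$, uniformly for $|t|\le1$ and $y\in\mathbb S$,

$$W_t(y)=\text{const}(t)+\Big(be+n_L+n_{\rm in}+\sum_k\nu_k\Big)\cdot y-\frac1{2b}\sum_k(\nu_k\cdot y)^2+o(1).$$

**Building two wells.** Use an orthonormal frame $(a,a_2,a_3)$ and choose target directions as follows.

- Two or three of the $\nu_k$ sum to $-n_L-n_{\rm in}$, leaving an even number $2j$ of others.
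- The others are $\cos\varphi\,a_3\pm\sin\varphi\,a_2$, in equal numbers, with $2j\cos\varphi=b$.

This is possible, with $\varepsilon\le\cos\varphi\le0.8$, because $\varepsilon d\le b\le\pi d/4$. With probability at least some $\rho_1(Z)>0$, all side messages satisfy (D1) and each $\nu_k$ is within $d^{-2}$ of its target.

Put $h=\varepsilon^2/2000$. Consider fields $e$ near $-a_3$, with $be_1=h_1$ and $be_2=h_2$ in $[-h,h]$. Then

$$W_t(y)=\text{const}(t)+h_1y_1+h_2y_2-Q(y)+o(1),$$

$$Q(y)=\frac jb\big(\cos^2\!\varphi\;y_3^2+\sin^2\!\varphi\;y_2^2\big)\ge\frac{\varepsilon^2}2(1-y_1^2).$$

The function $Q$ vanishes at $\pm a$ and is at least $5h$ outside $C_+\cup C_-$. So the maximum of $W_t$ on either cap exceeds its supremum outside both caps by at least $h\ge I_L$.

**Balancing the wells.** Let $D_t=\max_{C_+}W_t-\max_{C_-}W_t$. The reflection $y_1\mapsto-y_1$ shows that $D_0>0$ at $h_1=h$ and $D_0<0$ at $h_1=-h$. Also, $D_0$ is 3-Lipschitz in $h_1$.

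For each $h_2$, therefore, $|D_0|\le I_L$ on an interval of $h_1$ of length at least $I_L/3$. The probability of such a field $e$ is at least $cI_L/b^2$.

Since $W_t(y)-W_0(y)=\text{const}(t)+M(t,y)$, Eq. (C7) gives $\pm D_t\ge2I_L-|D_0|\ge I_L$ for $t\in C_\pm$. The relay thus transmits with margin $I_L$.

By (C2), (C6) and the definition of $I_L$, the total probability is at least

$$(1-o(1))^L\,|\mathcal B|^{L/\ell}\,\rho_1\,\frac{cI_L}{b^2}\ \ge\ \rho\Big[(1-\varepsilon/2)\frac{\pi}{4b}\Big]^L ,$$

with $\rho$ independent of $L$. ∎

## Appendix E: Proof of Lemma 4

The argument is a form of reflection positivity [15]. Write $s_n=S_n/d^{n-1}$. On signed measures on $\mathbb S\times\mathbb S$, define the positive semidefinite form

$$(\omega,\tilde\omega)=\iint e^{\beta(\sigma\cdot\tilde\sigma+\sigma'\cdot\tilde\sigma')}\,\omega(d\sigma\,d\sigma')\,\tilde\omega(d\tilde\sigma\,d\tilde\sigma').$$

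Take the path from the root to depth $n$, with its side messages and no parent spin, and draw two replicas from its Gibbs measure. Let $\omega$ be the law of $(\sigma_1,\sigma_1')$, weighted by $(\sigma_n-\sigma_n')\cdot a$.

Let $\phi$ be the point mass at $(t,t')$, and let $u$ be the message sent by the root. Then $(\phi,\phi)=e^{2\beta}$ and

$$(\omega,\phi)=e^{\beta[u(t)+u(t')]}\,[m_n(t)-m_n(t')],\qquad|u|\le1\text{ on }\mathbb S .$$

Join this path to an independent copy by an edge between their first vertices. The result is distributed as a $2n$-vertex path in the Bethe lattice. The covariance between its ends is $(\omega,\tilde\omega)/(2\mathcal Z^2)$, where $\mathcal Z=\langle e^{\beta\sigma_1\cdot\tilde\sigma_1}\rangle\le e^\beta$ is computed before joining.

Since $\omega$ and $\tilde\omega$ are independent and identically distributed,

$$\mathbb E(\omega,\tilde\omega)^2=\|\mathbb E\,\omega\otimes\omega\|_{\rm HS}^2\ge\Big[\frac{\mathbb E(\omega,\phi)^2}{(\phi,\phi)}\Big]^2 .$$

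Averaging over $t,t'$ and using Jensen's inequality gives $c_{2n}\ge\frac14e^{-16\beta}s_n^2$.

On the other hand, regard one end spin of the joined path as the parent $t$ of the remaining $2n-1$ vertices. The end-to-end covariance is then the covariance of $t\cdot a$ and $m_{2n-1}(t)$. The marginal of $t$ has density at most $e^{2\beta(b+Z)}$, so the Cauchy–Schwarz inequality gives $c_{2n}\le\frac12e^{4\beta(b+Z)}s_{2n-1}$.

Multiplying these two bounds by $d^{2n-2}$ proves both inequalities. ∎

## References

[1] J. R. L. de Almeida and D. J. Thouless, J. Phys. A **11**, 983 (1978).

[2] P. Lopatto, *Replica symmetry up to the de Almeida–Thouless line in the Sherrington–Kirkpatrick model*, arXiv:2604.11921.

[3] A. Sharma and A. P. Young, Phys. Rev. E **81**, 061115 (2010).

[4] A. C. C. Coolen *et al.*, J. Phys. A **38**, 8289 (2005).

[5] C. Lupo and F. Ricci-Tersenghi, arXiv:1610.02014 and arXiv:1705.01086.

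[6] L. M. Del Bono, F. Nicoletti and F. Ricci-Tersenghi, *Analytical solution to Heisenberg spin glass models on sparse random graphs and their de Almeida–Thouless line*, arXiv:2406.16836.

[7] L. M. Del Bono, F. Nicoletti and F. Ricci-Tersenghi, *Large connectivity expansion of Ising spin glasses on random graphs*, arXiv:2610.38724.

[8] P. Le Doussal, M. Müller and K. J. Wiese, arXiv:0711.3929.

[9] M. Baity-Jesi, V. Martín-Mayor, G. Parisi and S. Perez-Gaviro, Phys. Rev. Lett. **115**, 267205 (2015).

[10] S. Franz, C. Lupo, F. Nicoletti, G. Parisi and F. Ricci-Tersenghi, *Soft modes in vector spin glass models on sparse random graphs*, arXiv:2409.10312.

[11] M. Mézard and A. Montanari, *Information, Physics, and Computation* (Oxford University Press, 2009).

[12] L. Ambrosio, N. Fusco and D. Pallara, *Functions of Bounded Variation and Free Discontinuity Problems* (Oxford University Press, 2000).

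[13] O. Savin, Commun. Partial Differ. Equ. **32**, 557 (2007).

[14] S. Aubry and P. Y. Le Daeron, Physica D **8**, 381 (1983).

[15] J. Fröhlich, R. Israel, E. H. Lieb and B. Simon, Commun. Math. Phys. **62**, 1 (1978).
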